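# The Sextic Triple Well at Arbitrary Coupling: Dispersion Relation Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The whole spectrum of the symmetric sextic triple well is shown to be determined, at every coupling, by the spectral determinants of two single-well oscillators. Their product is a tunnelling weight $B(E)$, and a dispersion integral of $\log(1+B)$ gives an exact quantization phase. The levels form singlet–doublet–singlet quartets, and the mixing angle between the central and outer wells obeys $\cos2\theta=\pm(1+2B)^{-1/2}$. Below the barrier top, the phase, its derivative and $B$ are enclosed by classical expressions with explicit constants. This gives two-sided bounds on levels and splittings at finite coupling. The known deep-well formulas follow as limits.

&nbsp;

The simplest symmetric model of tunnelling between wells of unequal frequency is

$$V(x)=\frac{\omega^2}{2}x^2(x^2-1)^2,\qquad\omega>0. \tag{1}$$

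With $\hbar=m=1$, its levels $E_0<E_1<\cdots$ are the eigenvalues of

$$\psi''=Q\psi,\qquad Q=2(V-E). \tag{2}$$

The central well has frequency $\omega$, the outer wells have frequency $2\omega$, and the barriers have height $E_b=2\omega^2/27$. For deep wells, Alhendi and Lashin [1] used a three-state variational ansatz to find a central singlet near $\omega/2$ and an outer doublet near $\omega$. We derive an exact form of this pattern, valid for all levels and all $\omega$.

Two considerations are used. First, analyticity in the energy gives the exact solution, eqs. (18) and (19). Second, analyticity in the coupling gives the bounds (31)–(35).

To fix the notation, let $W=\omega(x^2-1)^2/4$ and $\varepsilon=e^{i\pi/4}$. By Sibuya's theory [2], for each integer $j$ there is a unique solution of (2) with

$$\psi_j\sim(2\omega)^{-1/2}x^{-3/2}e^{-(-1)^jW},\qquad|\arg x-j\pi/4|<3\pi/8. \tag{3}$$

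These asymptotics may be differentiated. The Wronskians $[j,l]=\psi_j\psi_l'-\psi_j'\psi_l$ are entire in $E$, of order at most $2/3$. Rescaling $x$ by $\omega^{1/4}$ shows that they are entire in the pair $(\omega^{1/2},E\omega^{-1/2})$.

From (3) we have $\psi_{-j}(x,E)=\overline{\psi_j(\bar x,\bar E)}$ and $\psi_{j+4}(-x)=i\psi_j(x)$, and also

$$[j,j+1]=(-1)^j,\qquad[j+4,l+4]=[j,l],\qquad\psi_{j+8}=-\psi_j. \tag{4}$$

Any four solutions satisfy

$$[j_1,j_3][j_2,j_4]=[j_1,j_2][j_3,j_4]+[j_1,j_4][j_2,j_3]. \tag{5}$$

We define

$$F=[-1,2],\quad G=[1,-2],\quad d=-i[-1,1],\quad B=-[-1,1][-2,2]. \tag{6}$$

Then $G(E)=\overline{F(\bar E)}$, and (4) and (5) give

$$FG=1+B,\qquad\psi_1-\psi_{-1}=-id\,\psi_0. \tag{7}$$

We begin by expressing $B$ through two problems without tunnelling. With $U=\omega(r^4/4+r^2/2)$, these are the self-adjoint operators

$$h_1=\tfrac12\left(-\partial_r^2+U'^2\right),\qquad h_2=\tfrac12\Big(-\partial_r^2+U'^2-\tfrac12U''-\frac{3}{16r^2}\Big). \tag{8}$$

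The first acts on the line. The second acts on $r>0$, with behaviour $r^{3/4}$ at the origin.

Let $\chi\sim r^{-3/2}e^{-U}$ and $\varphi\sim r^{-3/4}e^{-U}$ at $+\infty$ solve $h_1\chi=-E\chi$ and $h_2\varphi=-E\varphi$. The spectral determinants are $\chi(0)\chi'(0)$ and $J=\lim_{r\to0}r^{-1/4}\varphi$. Their zeros are simple and lie at the negatives of the eigenvalues.

On the imaginary axis, (2) becomes the equation for $\chi$. Put $(d_-,d_+)=(2\omega)^{-1/2}e^{-\omega/4}(\chi(0),-\chi'(0))$. Comparison with (3) gives

$$\psi_{\pm2}(0)=-\varepsilon^{\pm1}d_-,\qquad\psi_{\pm2}'(0)=\varepsilon^{\mp1}d_+,\qquad B=2d\,d_+d_-. \tag{9}$$

Taking the Wronskian of the second relation in (7) with $\psi_2$, we get

$$1+F=\varepsilon\,d\,Z,\qquad Z=d_+\psi_0(0)+i\,d_-\psi_0'(0). \tag{10}$$

To identify $d$, write $\psi_j=(2\omega)^{-1/2}e^{-W}u_j(z)$ with $z=x^2$, so that

$$-4zu''+\big(4\omega z(z-1)-2\big)u'+\omega(3z-1)u=2Eu. \tag{11}$$

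For $q>0$ let $v(q)=\int e^{-\omega qz}u_1\,dz$, taken from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ and passing to the right of the origin. By (3) and (7) the integrand decays exponentially at both ends. Integration by parts gives

$$4qv''+\big(5+4\omega q(q+1)\big)v'+3\omega(2q+1)v=2Ev. \tag{12}$$

Equivalently, $r^{3/4}e^Uv(r^2)$ satisfies the equation for $\varphi$. For any $z_0>0$, (7) lets us write

$$v=\int_{z_0}^{z_0+i\infty}\!e^{-\omega qz}u_1\,dz+\int_{z_0-i\infty}^{z_0}\!e^{-\omega qz}u_{-1}\,dz+id\int_{z_0}^{\infty}\!e^{-\omega qz}u_0\,dz, \tag{13}$$

where $u_{\pm1}\sim z^{-3/4}e^{\omega(z-1)^2/2}$ and $u_0\sim z^{-3/4}$.

For $q\to\infty$ take $z_0=1+q$. The first two terms form a Gaussian integral and the third is negligible, so $r^{3/4}e^Uv=i\sqrt{2\pi/\omega}\,\varphi$. For $q\to0$ take $z_0=1$. Only the third term can be unbounded, and $q^{1/4}v\to id\,\Gamma(\frac14)\omega^{-1/4}$. Hence $d=\sqrt{2\pi}\,\omega^{-1/4}J/\Gamma(\frac14)$, and

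$$B(E)=-\frac{\sqrt{2\pi}}{\Gamma(1/4)}\,\omega^{-5/4}e^{-\omega/2}\,\chi(0)\,\chi'(0)\,J. \tag{14}$$

Next we recover $F$ from $|F|^2=1+B$, which requires the location of its zeros. Along any complex path, a solution of (2) obeys Green's identity [3],

$$\big[\bar\psi\psi'\big]_{\rm ends}=\int\big(|\psi'|^2\,\overline{dx}+Q|\psi|^2\,dx\big). \tag{15}$$

Take the path from $-i\infty$ to $0$, then along $[0,1]$, then along the hyperbola $x=\sqrt{1+is}$, $s\ge0$. On the hyperbola, $dx=i\,ds/2x$ and $V\,dx=-i\omega^2s^2x\,ds/4$. On all three pieces, therefore, $\overline{dx}$ and $V\,dx$ lie in the closed fourth quadrant.

Suppose $G(E)=0$ with $\operatorname{Im}E\ge0$. Then $\psi_1$ decays at both ends, and the left side of (15) vanishes. If $\operatorname{Re}E\ge0$, then $\operatorname{Im}(-E\,dx)\le0$, so the right side has negative imaginary part. If $\operatorname{Re}E\le0$, then $\operatorname{Re}(-E\,dx)\ge0$, so it has positive real part. Both cases are contradictions. Thus all zeros $z_j$ of $F$ have $\operatorname{Im}z_j>0$.

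The hyperbola alone gives $d=2\operatorname{Im}(\bar\psi_1\psi_1')(1)>0$ for $E\ge0$. So the eigenvalues of $h_2$, like those of $h_1$, are positive. By Hadamard's theorem $B(E)=B(0)\prod(1+E/e)$, where $e$ runs over both spectra. In particular $B$ is positive and increasing for $E\ge0$.

Hadamard's theorem also gives $F=F(0)\prod(1-E/z_j)$. Writing $F=\sqrt{1+B}\,e^{i\Phi}$ for real $E$, we find $\Phi'=\sum\operatorname{Im}z_j/|E-z_j|^2>0$. Now apply

$$\int_0^\infty\log|1-s^2/w^2|\,\frac{ds}{s^2}=\pi\,|\operatorname{Im}(1/w)|$$

to $w=z_j-E$ and sum over $j$. The interchange is allowed, since the absolute integrals are $O(1/|w|)$ and $\sum1/|z_j|<\infty$. This gives the dispersion relation

$$\Phi'(E)=\frac1{2\pi}\int_0^\infty\log\frac{\big(1+B(E+s)\big)\big(1+B(E-s)\big)}{\big(1+B(E)\big)^2}\,\frac{ds}{s^2},\qquad\Phi(-e_0)=-\frac\pi2. \tag{16}$$

Here $e_0$ is the ground level of $h_1$. To obtain the initial value, note that $d_+=0$ at $E=-e_0$. By (9), $\psi_2=i\psi_{-2}$ there, and so $F=-i$.

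We can now locate the levels. For $E>-e_0$ both $d_+$ and $d_-$ are positive. For $E\le0$ convexity gives $\psi_0(0)>0>\psi_0'(0)$, so $-\pi/2\le\arg Z<0$ on $[-e_0,0]$. By (10), $d(-e_0)>0$. As long as $d>0$ on this interval, we have $|F|\ge1$ and $|\arg(1+F)|\le\pi/4$, which force $|1+F|\ge\sqrt2$. Thus $d$ cannot reach zero, and $d>0$ for all $E\ge-e_0$.

The ratio $\psi_0'(0)/\psi_0(0)$ increases with $E$ between its poles. Its zeros are the even levels and its poles are the odd levels. Hence the continuous argument of $Z$ equals $n\pi/2$ exactly at $E_n$. By (10), $E=E_n$ if and only if the continuous argument of $1+F$ equals $\alpha_n=(2n+1)\pi/4$. That argument differs from $\Phi$ by less than $\pi/2$, because $\operatorname{Re}(1+1/F)>0$. The condition is therefore equivalent to

$$\Phi=\alpha_n+\arcsin\frac{\sin\alpha_n}{\sqrt{1+B}}. \tag{17}$$

The same identities describe the eigenfunctions. On the real axis, $\psi_1$ and $\psi_2$ carry the currents $d/2$ and $d_+d_-$. Normalize them to unit current and write

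$$\psi_0=\operatorname{Re}(c_1\hat\psi_1)=\operatorname{Re}(c_2\hat\psi_2),\qquad\tan\theta=|c_1/c_2|.$$

In deep wells, $\hat\psi_1$ and $\hat\psi_2$ become the travelling WKB waves of the outer and the central well. So $\theta$ is an exact counterpart of the variational angle of [1], with $\theta=0$ for a central state and $\theta=\pi/2$ for an outer one.

Equations (7) and (9) give $|c_1|^2=2/d$ and $|c_2|^2=|Z|^2/(d_+d_-)$. Hence $\tan^2\theta=B/\rho^2$, where $\rho=|1+F|$. At $E_n$, the relation $|F|^2=1+B$ reads $B=\rho^2\mp\sqrt2\rho$, with the upper sign when $\cos\alpha_n>0$. Then $\cos2\theta=\pm1/(\sqrt2\rho\mp1)$ and $(\sqrt2\rho\mp1)^2=1+2B$. We have proved the following.

**Result 1.** *Let $\omega>0$, and let $B$ and $\Phi$ be given by the single-well formulas (14) and (16). Define $\delta\in(0,\pi/4)$ by $\sin2\delta=B/(1+B)$. Both $\Phi$ and $\delta$ increase strictly for $E>0$. For every $k\ge0$, the levels are the unique positive roots of*

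$$\begin{aligned}
E_{4k}&:\ \ \Phi=2\pi k+\tfrac\pi2-\delta&&\text{(even singlet)},\\
E_{4k+1}&:\ \ \Phi=2\pi k+\pi-\delta&&\text{(odd member of the doublet)},\\
E_{4k+2}&:\ \ \Phi=2\pi k+\pi+\delta&&\text{(even member of the doublet)},\\
E_{4k+3}&:\ \ \Phi=2\pi k+\tfrac{3\pi}2+\delta&&\text{(odd singlet)}.
\end{aligned} \tag{18}$$

*The mixing angle of each level satisfies*

$$\cos2\theta_n=\pm\big(1+2B(E_n)\big)^{-1/2}, \tag{19}$$

*with the upper sign for singlets and the lower sign for doublets.*

We turn to explicit bounds. Let $0<E<E_b$, and let $x_1<x_2<x_3$ be the positive turning points. The classical actions and periods are

$$A=2\int_{x_2}^{x_3}\!\sqrt{-Q}\,dx,\qquad S=2\int_{x_1}^{x_2}\!\sqrt Q\,dx,\qquad T=\frac{dA}{dE},\qquad\tau=-\frac{dS}{dE}. \tag{20}$$

Our tool is a special case of the integral equations of Ito, Mariño and Shu [4]. We derive it here, because we need it at every coupling and without assumptions on zeros or Borel sums.

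Replace $(\omega,E)$ by $(t\omega,t^2E)$, so that $Q$ becomes $t^2Q$. The Wronskians are entire in $t^{1/2}$, and $\psi_j$ decays around $\arg x=(j\pi-\arg t)/4$. Under $t\to e^{i\pi}t$ we have $\psi_j\to-i\psi_{j-1}$. Hence $F\to G$ and $B\to-[-2,0][-3,1]$. By (4) and (5),

$$[-2,0][-1,1]=1+G,\qquad[-3,1][-2,2]=1+G^2.$$

Let $\beta(t)$ be $B$ at parameter $t$, and let $y(t)$ be $F$ at parameter $it$. Both are real for $t>0$, and

$$y(it)\,y(-it)=1+\beta(t),\qquad\beta(it)\,\beta(-it)=\big(1+y(t)\big)\big(1+y(t)^2\big). \tag{21}$$

At $t=0$ the rescaled equation is $\psi''=x^6\psi$. Applying (15) on the ray $\arg x=\pi/4$ shows that $\beta(0)>0$. Then (21) forces $y(0)=y_0:=1+\sqrt2$ and $\beta(0)=2y_0$.

Neither function vanishes for $\operatorname{Re}t>0$. To see this, follow a trajectory $t^2Q\,dx^2>0$ upward from a real point that has $p$ turning points on its right. Its direction $\gamma=\arg dx$ satisfies

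$$2\gamma+\sum_{Q(x_i)=0}\arg(x-x_i)+2\arg t=2\pi j, \tag{22}$$

where the six arguments lie in $[0,\pi]$ and $j$ is a constant integer.

All roots of $Q$ are real, so $\operatorname{Im}(Q'/Q)<0$ in the upper half-plane. Thus $\gamma$ would be increasing at $\gamma=0$ and decreasing at $\gamma=\pi$, and it stays in $(0,\pi)$. The trajectory therefore rises monotonically and escapes to infinity. There $\gamma-\arg x\to0$, so by (22) it ends in the sector where $\psi_j$ decays. In the same way, its downward continuation ends in sector $j-p-1$.

On this curve the integrand of (15), with $t^2Q$ in place of $Q$, is a positive multiple of $\overline{dx}$. The integral has negative imaginary part, so $[j-p-1,j]\ne0$. For $|\arg t|<\pi/2$ we may take $(p,j)=(1,1)$ and $(3,2)$, which gives $\beta\ne0$. For $0<\arg t<\pi$ we may take $(2,2)$, which gives $F\neq0$, as required for $y$. It follows that $y,\beta>0$ for $t\ge0$, and (21) then excludes zeros on the imaginary axis too.

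For large $t$ we use the cross ratios, as in [5],

$$B=\frac{[-1,1][-2,2]}{[1,2][-2,-1]},\qquad F=\frac{[-1,2][0,1]}{[-1,0][1,2]},$$

at parameters $t$ and $it$ respectively, with $t>0$. Each pair of sectors that occurs is joined by a trajectory free of turning points. Along such a trajectory the WKB expansion holds uniformly and to all orders [6]. The parts running to infinity cancel in the ratio, while each trajectory in the denominator retains the segment $[x_1,x_2]$ for $B$, or $[x_2,x_3]$ for $F$. Hence

$$\log\beta=-St+O(1/t),\qquad\log y\sim-At+\sum_{j\ge1}(-1)^{j-1}A_j\,t^{1-2j}. \tag{23}$$

Here $A+A_1+A_2+\cdots$ is Dunham's all-orders WKB action of an outer well [7].

WKB estimates outside a fixed disc and Gronwall's inequality inside it give $|y|,|\beta|\le Ce^{C|t|}$. By (21) and (23), $\log|y|$ and $\log|\beta|$ are bounded on the imaginary axis. For a zero-free function with these properties, the logarithm of the modulus is the Poisson integral of its boundary values plus a multiple of $\operatorname{Re}t$ [8]. Therefore

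$$\begin{aligned}
\log y&=-At+\ell,&\ell&=\mathcal KL,&L&=\log(1+\beta),\\
\log\beta&=-St+m,&m&=\mathcal KM,&M&=\log\big[(1+y)(1+y^2)\big],
\end{aligned} \tag{24}$$

where

$$\mathcal Kf(t)=\frac1\pi\int_0^\infty\frac{t\,f(t')}{t^2+t'^2}\,dt'.$$

The physical values are $B=\beta(1)$ and $F=y(-i)$. With $D=t\partial_t$ and $\lambda(t)=\frac1{2\pi t}\log\left|\frac{1+t}{1-t}\right|$, the boundary value of (24) gives

$$\Phi=A+\mathcal HL,\qquad\mathcal Hf:=\frac1\pi\,\mathrm{PV}\!\int_0^\infty\frac{f\,dt}{1-t^2}=-\int_0^\infty\lambda\,Df\,dt. \tag{25}$$

The branch agrees with (16). Both phases are continuous along $(t\omega,t^2E)$, and both tend to zero as $t\to0$. For (16) this follows from $|\Phi(0)|<\pi$ and $F\to y_0>0$.

The operator $\mathcal K$ is positive and commutes with $D$. In the supremum norm,

$$\|\mathcal Kf\|\le\tfrac12\|f\|,\qquad\|\mathcal Kf\|\le\frac1{2\pi}\int_0^\infty|f|\,\frac{dt}t,\qquad|D\mathcal Kf|\le\mathcal K|f|. \tag{26}$$

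Thus any bounded solution of (24) has $\|y\|^2\le1+\|\beta\|$ and $\|\beta\|^2\le(1+\|y\|)(1+\|y\|^2)$. These imply $\|y\|\le y_0$ and $\|\beta\|\le2y_0$, and then

$$e^{-At}<y\le y_0e^{-At},\qquad e^{-St}<\beta\le2y_0e^{-St}. \tag{27}$$

For $a\ge0$ we have $\int_0^\infty\log(1+e^{a-s})\,ds\le a^2/2+\pi^2/6$. Hence $\int L\,dt<\pi/S$ and $\int M\,dt<3.7/A$, which give

$$\ell\le\min\Big(1,\frac1{St}\Big),\qquad m\le1.6\min\Big(1,\frac1{At}\Big). \tag{28}$$

Put $\sigma=\beta/(1+\beta)$ and $\mu=y/(1+y)+2y^2/(1+y^2)$. These are the derivatives of $L$ and $M$ with respect to $\log\beta$ and $\log y$. By (27), $\sigma\le2/y_0$ and $\mu\le y_0$. The loop $m\mapsto\ell\mapsto m$ in (24) therefore contracts by a factor $1/2$. So the bounded solution is unique, and by the implicit function theorem $(\ell,m)$ is differentiable in $E$ in the supremum norm.

The slopes $p_y=-D\log y$ and $p_\beta=-D\log\beta$ obey

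$$p_y=At+\mathcal K[\sigma p_\beta],\qquad p_\beta=St+\mathcal K[\mu p_y].$$

Their negative parts are bounded by (26), and so vanish by the same contraction. Thus $L$ and $M$ decrease, and (26) gives $0<p_\beta\le St+M(0)/2\pi<St+0.51$.

To estimate $\mathcal H$ we use the residue integral

$$\int_0^\infty\frac{\lambda(t)\,dt}{a^2+S^2t^2}=\frac{\arctan(a/S)}{2a^2}<\frac1{2aS}. \tag{29}$$

Write $s=St$. By (29), $|\mathcal Hf|\le\sup\big[(a^2+s^2)|Df|\big]/(2aS)$ for every $a>0$. By (27), $\sigma\le\bar\sigma:=5/(5+e^s)$. For $a=3$ we need the elementary inequalities

$$(9+s^2)\,\bar\sigma\times\big\{\,s+0.51,\ \ s+1.51,\ \ s(s+1.51)\,\big\}<\{15,\ 21,\ 54\},\qquad s\ge0. \tag{30}$$

Consider first the phase. Since $0<-DL\le\bar\sigma(s+0.51)$, we get $0<\mathcal HL<5/(2S)$. Comparison of (23) with (24) shows that $A_j=\pi^{-1}\int t^{2j-2}L\,dt$, so

$$\mathcal HL=\sum_{j=1}^NA_j+\mathcal H[t^{2N}L].$$

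For $N\ge1$ choose $a=2N+1$. Then $|D(t^{2N}L)|\le5S^{-2N}s^{a-1}(a+s)e^{-s}$. Using $s^je^{-s}\le j!/3.5$ for $j\ge2$, we bound the remainder by

$$\frac{5(4a+2)(a+1)!}{7a\,S^a}<\frac{4\,(a+1)!}{S^a}.$$

Near the bottom of the wells $A$ is not large, and near the barrier top $S$ is not large. To cover these regions we subtract

$$L^0=\log(1+e^{-St}),\qquad M^0=\log\big[(1+e^{-At})(1+e^{-2At})\big].$$

Binet's formula gives $\mathcal KL^0(t)=\log g(St)$, where

$$g(2\pi\nu)=\frac{\sqrt{2\pi}\,(\nu/e)^\nu}{\Gamma(\nu+\frac12)}.$$

Hence $\mathcal HL^0=\arg g(-iS)$, which also lies between $0$ and $5/(2S)$.

We have $D(L-L^0)=\sigma Dm-s\big(\sigma-(1+e^s)^{-1}\big)$. Its modulus is at most $\bar\sigma(1+s)m\le2.4\min(1,1/At)$. Now use

$$\min(1,1/w)\le\frac4\pi\int_1^\infty\frac{da}{a^2+w^2},$$

together with (29) with $A$ in place of $S$. This gives

$$|\mathcal H(L-L^0)|\le\frac{4.8}\pi\int_1^\infty\frac{\arctan(a/A)}{a^2}\,da<2\eta(A),\qquad\eta(w):=\frac{1+\log(1+w)}w.$$

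For the tunnelling weight, put $\mathcal B=g(A)\,g(2A)\,e^{-S}$. Then $\log(B/\mathcal B)=\mathcal K[M-M^0](1)>0$. Since $\int M^0dt=\pi^2/(8A)$, this quantity is less than $1/A$. Since $M-M^0\le y_0\ell$, by (28) it is also at most

$$\frac{y_0}{\pi S}\Big[1+\tfrac12\log(1+S^2)\Big]<\eta(S).$$

Finally, denote $E$-derivatives by dots. From (24), $\dot\ell=\mathcal K[\sigma(\tau t+\dot m)]$ and $\dot m=\mathcal K[\mu(\dot\ell-Tt)]$. By (27), $\int\sigma\,dt\le L(0)/S$ and $\int\mu\,dt\le M(0)/A$. Then (26) and the contraction give

$$\|\dot m\|,\ \|D\dot m\|\le R:=\frac{M(0)\,T}{\pi A}+\frac{y_0L(0)\,\tau}{2\pi S}<1.01\,\frac TA+0.68\,\frac\tau S.$$

Hence $|D\dot L|\le\bar\sigma(s+1.51)(R+\tau s/S)$, and (30) gives $|\mathcal H\dot L|\le3.5R/S+9\tau/S^2$. Collecting these estimates, we obtain the second result.

**Result 2.** *For every $\omega>0$, every $0<E<E_b$ and every $N\ge1$,*

$$0<\Phi-A<\frac5{2S},\qquad\Big|\Phi-A-\sum_{j=1}^NA_j\Big|<\frac{4\,(2N+2)!}{S^{2N+1}}, \tag{31}$$

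$$\big|\Phi-A-\arg g(-iS)\big|<\min\Big(\frac5{2S},\,2\eta(A)\Big), \tag{32}$$

$$0<\log\frac B{\mathcal B}<\zeta:=\min\Big(\frac1A,\,\eta(S)\Big), \tag{33}$$

$$\Big|\frac{\Phi'}T-1\Big|<\kappa:=\frac4{AS}+\frac{12\,\tau}{TS^2}. \tag{34}$$

Inserted in (18) and (19), these inequalities enclose every level below the barrier top, together with its mixing angle. The ratios $A/\omega$ and $S/\omega$ depend only on $E/E_b$ and never vanish together. The errors in (32) and (33) are therefore $O(\omega^{-1}\log\omega)$, uniformly from the bottom of the wells to the top of the barriers. Choosing $2N+2\approx S$ in (31) makes the error $O(S^{3/2}e^{-S})$ for large $S$.

For a doublet, (18) and the mean value theorem give $E_{4k+2}-E_{4k+1}=2\delta(E')/\Phi'(E'')$, with $E'$ and $E''$ between its two levels. Also $B/(1+B)\le2\delta\le B$. Thus every doublet below $E_b$ satisfies

$$\frac{\mathcal B}{(1+\mathcal B)\,T\,(1+\kappa)}<E_{4k+2}-E_{4k+1}<\frac{\mathcal B\,e^{\zeta}}{T\,(1-\kappa)}. \tag{35}$$

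Here $\mathcal B$ and $\zeta$ are taken at $E'$, and $T$ and $\kappa$ at $E''$. The upper bound requires $\kappa<1$.

The earlier deep-well formulas are limits of these results. At fixed $k$ and $\omega\to\infty$ we have $B\to0$ and $\Phi\simeq\pi E/\omega$. For $k=0$, (18) and (19) then give the energies and the localization found in [1]. For a doublet, put $\nu=A/2\pi=k+\frac12+O(1/\omega)$. Then $S=\omega/2-3\nu\big(1+\log(\omega/\nu)\big)+o(1)$, and (35) gives

$$E_{4k+2}-E_{4k+1}\sim\frac{2\omega\,(4\omega^3)^{k+1/2}}{k!\;\Gamma(2k+\frac32)}\,e^{-\omega/2}.$$

This is the splitting that Sato and Tanaka obtained by the valley method and by WKB matching [9].

Later work interpreted the splitting through bions, related the perturbation series of the inner and outer wells [10], and connected multi-instanton integrals with exact WKB [11]. The most recent results generate the instanton corrections from perturbation theory, order by order [12, 13]. Those are asymptotic expansions without remainder bounds at finite $\omega$, and Result 2 supplies such bounds for the phase and the splittings.

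Conditions of the form (18) are familiar in exact WKB, where their ingredients are Borel-summed periods [14, 15] or solutions of integral equations that change across the barrier top [4]. What is new in Result 1 is that the single pair of formulas (14) and (16) determines these ingredients at all energies and couplings, with no resummation.

Some of the tools have clear precedents. The transform (13) is a sextic analogue of the Buslaev–Grecchi equivalence [16], and related sextic equivalences appear in [17]. The factors $g$ and $\arg g$ are the well-bottom and barrier-top corrections of [18].

As a check, we substitute by hand the case $\omega=100$, $E=98.064$ tabulated in [1]. The classical periods are [19]

$$T=\frac\pi\omega\,{}_2F_1\Big(\tfrac13,\tfrac23;1;\frac E{E_b}\Big),\qquad\tau=\frac{\sqrt3\,\pi}\omega\,{}_2F_1\Big(\tfrac13,\tfrac23;1;1-\frac E{E_b}\Big).$$

They give $A\approx3.13$, $S\approx40.63$, $T\approx0.0324$ and $\tau\approx0.081$. Then $\mathcal B/T\approx7.8\times10^{-17}$, and (35) places the splitting between $7.4\times10^{-17}$ and $9.3\times10^{-17}$. The value in [1] is $7.93\times10^{-17}$.

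Result 1 has no restriction on the level or the coupling. Result 2 is proved only below the barrier top, since its derivation needs six real turning points, and (35) is tight only when $S$ is large. Explicit bounds above the barrier top are not obtained here.
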